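# Symmetric connectivity slows the forgetting of context in non-linear recurrent neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The context capacity $C(\tau)$ measures how much the state of a network depends on inputs received more than $\tau$ steps earlier. Wainrib (2015) showed that symmetric random connectivity lowers it in linear networks, and observed in simulations that the order reverses in strongly non-linear ones. We prove such a reversal. For every spectral radius $\sigma>1$, the symmetric network satisfies $C(\tau)-1\ge e^{-K(\sqrt\tau+\nu\tau)}$, where $\nu$ is the amplitude of the noise and of a signal that leaves one input direction unused. Its forgetting rate vanishes at weak noise and signal, and also at large $\sigma$, while that of the asymmetric network stays positive. With a silent delay and weak noise, the symmetric network forgets strictly more slowly at every $\sigma>0$. For an arbitrary signal and any delay, it has the larger capacity when the context is long and $\sigma$ is large enough.

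*Keywords:* Short-term memory, Recurrent neural networks, Mean-field theory, Symmetric connectivity, Slow dynamics

## 1. Introduction

A recurrent network can interpret a stimulus in the light of earlier ones only while its activity keeps a trace of them. We study how the lifetime of this trace depends on the reciprocity of the connections, in the rate model

$$\mathbf x(t+1)=S\big(\mathbf W\mathbf x(t)+\mathbf V\mathbf u(t)+\boldsymbol\eta(t)\big),\qquad \mathbf x(0)=0 .$$

Here $\mathbf x(t)\in\mathbb R^n$ is the state and $\mathbf u(t)\in\mathbb R^m$ is the input. The entries of $\mathbf V$ are independent $\mathcal N(0,\kappa^2/m)$ and those of the noise $\boldsymbol\eta(t)$ are independent $\mathcal N(0,\epsilon^2)$, with $\kappa,\epsilon>0$. The sigmoid is $S(h)=\tanh h$ or $S(h)=\operatorname{erf}(\sqrt\pi h/2)$.

Let $\mathbf A$ have independent $\mathcal N(0,1/n)$ entries. As in [1], we compare two connectivities with limiting spectral radius $\sigma$:

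- *asymmetric:* $\mathbf W=g\mathbf A$, with $g=\sigma$;
- *symmetric:* $\mathbf W=g(\mathbf A+\mathbf A^{\top})/\sqrt2$, with $g=\sigma/2$.

In linear networks, symmetry is a handicap for memory [1, 2]. In non-linear asymmetric networks, mean-field theory shows that memory is longest near the transition to chaos [3–6]. The non-linear symmetric case is harder, because its mean-field equations contain a feedback from the whole past. Wainrib [1] found numerically that it has the larger context capacity at large $\sigma$, and left its theory open. Slow dynamics in related networks has since been reported from simulations and physical arguments [7, 8]. We know of no proof of the advantage observed in [1].

Our proof does not solve the mean-field equations. Its main step shows that memory decays at most exponentially in the *distance travelled* by the state, however much time has elapsed. An energy function then bounds this distance.

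Section 2 sets up the mean-field equations, the linear case and the context capacity. Section 3 states and proves the results for the non-linear model.

## 2. Linear model $S(x)=x$

**Preliminary results.** The following tools apply both to linear $S$ and to the sigmoids. Put $\alpha=0$ in the asymmetric case and $\alpha=1$ in the symmetric case.

We use Yang's Master Theorem [9, Section 2] for $\mathbf A$ and $\mathbf A^\top$. Consider finitely many vectors $\mathbf f^1,\mathbf f^2,\dots$. Each is a smooth Lipschitz coordinatewise function of the earlier products $\mathbf W\mathbf f^j$ and of Gaussian source vectors, which are i.i.d. across neurons and independent of $\mathbf W$. Then population averages of polynomially bounded functions of these vectors converge almost surely to expectations for a single neuron, computed with the rule

$$\mathbf W\mathbf f^i\ \longrightarrow\ \xi[f^i]+\alpha g^2\sum_{j<i}\mathbb E\Big[\frac{\partial f^i}{\partial \xi[f^j]}\Big]f^j. \tag{1}$$

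The $\xi[f^i]$ are centered, jointly Gaussian and independent of the sources, with $\mathbb E\,\xi[f^i]\xi[f^j]=g^2\,\mathbb Ef^if^j$.

Single-neuron variables are written in plain type, $\|\cdot\|$ is their $L^2$ norm, and $Z$ denotes a standard Gaussian. Let $b(t)$ represent $\mathbf V\mathbf u(t)+\boldsymbol\eta(t)$. Its variance is $\nu_t^2=\kappa_m^2|\mathbf u(t)|^2+\epsilon^2$, where $\kappa_m=\kappa/\sqrt m$. With the Gaussian field $\zeta(t)=\xi[x(t)]+b(t)$, rule (1) gives the classical equations (compare [10])

$$x(t+1)=S(h(t)),\qquad h(t)=\zeta(t)+\alpha g^2\sum_{s<t}R(t,s)x(s), \tag{2}$$

where $R(t,s)=\mathbb E\,G(t,s)$ and $G(t,s)=\partial x(t)/\partial\zeta(s)$. When several trials share $\mathbf W$, each satisfies (2), and the cross-covariances of their fields are given by (1).

The variable $w(t)=h(t)-b(t)$ represents $\mathbf W\mathbf x(t)$. In the symmetric case, the operator norm of $\mathbf W$ tends to $\sigma$. This fact and the symmetry of $\mathbf W$ give

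$$\|w(t)\|\le\sigma\|x(t)\|,\qquad \mathbb E\,x(t)w(s)=\mathbb E\,x(s)w(t). \tag{3}$$

The first relation also holds, with equality, in the asymmetric case.

### 2.1. Response and linear readout

Take $\alpha=1$. Differentiating (2) gives

$$G(t+1,s)=S'(h(t))\Big[\mathbf 1_{s=t}+g^2\sum_{s<r<t}R(t,r)G(r,s)\Big]. \tag{4}$$

By induction, $x(t)$ is an odd function of $\zeta(0),\dots,\zeta(t-1)$, we have $G\ge0$, and $G(t,s)=0$ unless $t-s$ is positive and odd. For $S(x)=ax$, equation (4) is the recursion of the Catalan numbers:

$$R(t,t-2k-1)=\mathrm{Cat}_k\,g^{2k}a^{2k+1}. \tag{5}$$

For any of our activations, the response determines what a fixed linear readout sees. Fix a time $T$ and a unit vector $\mathbf e\in\mathbb R^m$. Define the Chebyshev vectors

$$\mathbf z_{-1}=0,\qquad \mathbf z_0=\mathbf V\mathbf e/\kappa_m,\qquad \mathbf z_{k+1}=\mathbf W\mathbf z_k/g-\mathbf z_{k-1},$$

and put $\mathbf z=\sum_{k<T}\mathbf z_k$. Rule (1) gives $z_{k+1}=\xi[z_k]/g$, so the $z_k$ are independent standard Gaussians.

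Gaussian integration by parts gives $\mathbb Ez_kx(t)=\sum_sR(t,s)\,\mathbb Ez_k\zeta(s)$. The last expectation equals $\kappa_m\mathbf e\cdot\mathbf u(s)$ for $k=0$ and $g\,\mathbb Ez_{k-1}x(s)$ for $k\ge1$. In particular, $\mathbb Ez_kx(t)=0$ for $k\ge t$. The readout $M(t)=\mathbb E\,z\,x(t)$ therefore satisfies

$$M(0)=0,\qquad M(t)=\sum_{s<t}R(t,s)\big[\kappa_m\,\mathbf e\cdot\mathbf u(s)+gM(s)\big]\quad(t\le T). \tag{6}$$

Put $P(t,0)=R(t,0)$ and $P(t,s)=gR(t,s)$ for $s\ge1$. We define the *memory trace* by

$$\mu(0)=1,\qquad \mu(t)=\sum_{s<t}P(t,s)\mu(s)>0 .$$

If $\mathbf e\cdot\mathbf u(s)\ge0$ for all $s$, then (6) gives $M(T)\ge\kappa_m\,\mathbf e\cdot\mathbf u(0)\,\mu(T)$.

### 2.2. Context capacity

The *context* $c=(\mathbf u(0),\dots,\mathbf u(t_0-1))$ consists of independent standard Gaussian vectors. The *signal* $(\mathbf u(t))_{t\ge t_0}$ is fixed. Let $T=t_0+\tau$, with $t_0,\tau\ge1$.

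Given $\mathbf W$ and $\mathbf V$, the *context sensitivity* $\chi$ is the variance per neuron of $\mathbf x(T)$ over context and noise. The *unreliability* $\rho$ is its variance per neuron over the noise alone. In [1], $\rho$ is evaluated at one sampled context; we average over that sample. The *context capacity* is $C(\tau)=\chi/\rho$.

We define the lower and upper *forgetting rates* $\lambda^-$ and $\lambda^+$ as the lower and upper limits of

$$-\tfrac1\tau\log\big(C(\tau)-1\big)\qquad(\tau\to\infty),$$

with $t_0$ fixed and $n\to\infty$ taken first. For the linear model with $\sigma<1$, the formulas of [1] give $C_{\rm sym}\le C_{\rm asym}$, with the same exponential rate $2\log(1/\sigma)$ for both.

For the sigmoids, let $Q(c,c')=\mathbb E\,x(T)x'(T)$ be the overlap of two trials with contexts $c,c'$ and independent noises. By the Master Theorem and bounded convergence, $\chi$ and $\rho$ converge in probability. From now on they denote their limits, which satisfy

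$$\rho=\mathbb E_c\big[\|x(T)\|^2-Q(c,c)\big]\le1,\qquad \Delta:=\chi-\rho=\mathbb E_{c,c'}\big[Q(c,c)-Q(c,c')\big].$$

At finite $n$, the Cauchy–Schwarz inequality bounds the variance over $c$ of $\mathbb E_{\boldsymbol\eta}\,\mathbf z\cdot\mathbf x(T)/n$ by $(\chi-\rho)|\mathbf z|^2/n$. Since $|\mathbf z|^2/n\to T$,

$$C_{\rm sym}(\tau)-1\ge\Delta\ge\operatorname{Var}_cM(T)/T. \tag{7}$$

We say that the signal has a *free direction* if all its values are orthogonal to some unit vector $\mathbf e$. Examples are a *silent delay* (zero signal, any $m\ge1$) and any signal that leaves one input channel unused.

In that case, reversing the $\mathbf e$-component of the context preserves the law of the context. It also preserves the law of $b$, hence $R$, and so it changes the sign of $M$. Thus $\mathbb E_cM(T)=0$, and

$$C_{\rm sym}(\tau)-1\ge\frac{\kappa_m^2}{T}\,\mathbb E_c\big[\mathbf 1_{\mathcal A}\,\mu(T)^2\big],\qquad \mathcal A=\{\mathbf e\cdot\mathbf u(s)\ge1,\ |\mathbf u(s)|\le2\ \text{ for all } s<t_0\}. \tag{8}$$

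## 3. Non-linear model

Let $\nu=\sup_{t\ge t_0}\nu_t$ be the amplitude of signal and noise after the context. For a silent delay, $\nu=\epsilon$.

**Theorem 1.** *Let $\sigma_1>1$ and $\bar\nu>0$. There is $K=K(\sigma_1,\bar\nu,\kappa,m)$ such that, if $\sigma\ge\sigma_1$, $\nu\le\bar\nu$ and the signal has a free direction, then for all $t_0,\tau\ge1$,*

$$C_{\rm sym}(\tau)-1\ \ge\ \exp\big\{-K\big(t_0+\sqrt{\sigma\tau}+\nu\tau\big)\big\}.$$

**Theorem 2.** *Suppose that the signal is bounded and has a free direction.*

*(a) Fix $\sigma>1$. As $\nu\to0$, $\lambda^+_{\rm sym}=O(\nu)$, while $\lambda^-_{\rm asym}$ stays bounded away from $0$.*

*(b) Fix $\epsilon$ and the signal. As $\sigma\to\infty$, $\lambda^+_{\rm sym}\to0$, while $\liminf\lambda^-_{\rm asym}\ge\log(\pi/2)$.*

*(c) Fix any $\sigma>0$ and take a silent delay. Then $\lambda^+_{\rm sym}<\lambda^-_{\rm asym}$ for all small enough $\epsilon$, and*

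$$\lim_{\epsilon\to0}\lambda^\pm_{\rm sym}=\max\{2\log(1/\sigma),\,0\}.$$

The next statement needs no free direction. It covers the scalar white-noise signal used in the simulations of [1].

**Theorem 3.** *There is $K=K(\kappa,\epsilon,m)$ such that, for every signal and all $t_0,\tau\ge1$,*

$$\liminf_{\sigma\to\infty}C_{\rm sym}(\tau)\ge1+e^{-KT^{3/4}},\qquad \limsup_{\sigma\to\infty}C_{\rm asym}(\tau)\le1+\frac{\kappa^2}{\epsilon^2}\Big(\frac2\pi\Big)^{T-1}.$$

*Hence, once $t_0+\tau$ exceeds a threshold depending only on $\kappa,\epsilon,m$, we have $C_{\rm sym}(\tau)>C_{\rm asym}(\tau)$ for all large $\sigma$.*

At any fixed $\tau$, a strict inequality between the limiting capacities also holds for finite networks, with probability tending to one as $n\to\infty$.

### 3.1. Some Gaussian estimates

Both sigmoids are odd, increasing, concave on $[0,\infty)$ and tend to $1$ at $+\infty$. They satisfy

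$$S(h)=h-\beta h^3/3+O(h^5),\qquad e^{-\beta h^2}\le S'(h)\le1,$$

with $\beta=1$ for $\tanh$ and $\beta=\pi/4$ for $\operatorname{erf}$. Write $H(t)=\|h(t)\|^2$.

Let $\iota(t)^2=\mathbb E\operatorname{Var}_{\eta(t-1)}x(t)$ be the variance created by the last noise term. Projection on $\eta(t-1)$ and Jensen's inequality give

$$\iota(t)^2\ge\epsilon^2\big(\mathbb ES'(h(t-1))\big)^2\ge\epsilon^2e^{-2\beta H(t-1)}. \tag{9}$$

Since $\rho\ge\mathbb E_c\,\iota(T)^2$ and $H(T-1)\le(\sigma+\nu)^2$, the unreliability is bounded below uniformly in $\tau$. The forgetting rates are therefore the decay rates of $\Delta$, and they are non-negative.

**Lemma 1.** *For each $a>0$ there is $\omega\in(0,3/4]$ with the following property. If $f,\tilde f$ are odd, bounded by $1$ and of Gaussian $L^2$ norm at least $a$, and $Z,Z'$ are standard Gaussians with correlation $r$, then*

$$|\mathbb Ef(Z)\tilde f(Z')|\le\varphi(|r|)\,\|f\|\,\|\tilde f\|,\qquad \varphi(r)=(1-\omega)r+\omega r^3.$$

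*Proof.* Let $f_k$ be the normalized Hermite coefficients of $f$. They vanish for even $k$. If $|f_1|\le a/2$, degrees three and higher carry at least $3/4$ of $\|f\|^2$. Otherwise they carry $\|f-f_1Z\|^2\ge\mathbb E(a|Z|/2-1)_+^2>0$.

Let $\omega$ be the smaller of these two numbers. Then $\sum_kf_k^2|r|^k\le\varphi(|r|)\|f\|^2$, and likewise for $\tilde f$. Apply the Cauchy–Schwarz inequality to Mehler's formula $\mathbb Ef(Z)\tilde f(Z')=\sum_kf_k\tilde f_kr^k$. ∎

**Lemma 2.** *In the symmetric model, suppose that $t-s=2k+1$ and $H(r)\le H$ for $s\le r<t$. Then $gR(t,s)\ge\mathrm{Cat}_k\,(ge^{-\beta H})^{2k+1}$.*

*Proof.* Iterating (4) expresses $G(t,s)$ as a sum over chains $s=r_0<\dots<r_j=t-1$ of the non-negative terms

$$\prod_{i=0}^jS'(h(r_i))\prod_{i=1}^jg^2R(r_i,r_{i-1}+1).$$

By Jensen's inequality, the first product has expectation at least $e^{-\beta H(j+1)}$. By induction on the lag, $R$ dominates the response (5) of the linear network with slope $e^{-\beta H}$. ∎

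Finally, Pisier's inequality [11] states that $\mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\;\mathbb E|\nabla f|$ for a Lipschitz function of a standard Gaussian vector. Let $\mathcal G$ be either the trivial $\sigma$-field or the one generated by $\zeta(t-1)$. Applying the inequality conditionally on $\mathcal G$, and using $G\ge0$, we get

$$\mathbb E\big|x(t)-\mathbb E[x(t)\mid\mathcal G]\big|\le2\sum_{s<t}R(t,s)\operatorname{Var}(\zeta(s)\mid\mathcal G)^{1/2}. \tag{10}$$

### 3.2. Asymmetric connectivity

Here $h(t)$ is Gaussian. Define

$$F(H)=\mathbb ES(\sqrt HZ)^2,\qquad \Lambda(H)=\sigma^2\big(\mathbb ES'(\sqrt HZ)\big)^2,$$

so that $H(t+1)=\sigma^2F(H(t))+\nu_{t+1}^2$. The function $F$ increases, while $F(H)/H$ and $\Lambda$ decrease. Hence $H\mapsto\sigma^2F(H)+\epsilon^2$ has a unique fixed point $H_\epsilon$, which attracts every orbit.

As $\epsilon\to0$, $H_\epsilon$ decreases to a solution $H_0$ of $H_0=\sigma^2F(H_0)$, which is positive exactly when $\sigma>1$. In that case,

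$$\Lambda(H_0)=\frac{(\mathbb E\,ZS(\sqrt{H_0}Z))^2}{F(H_0)}<1,\qquad \lim_{\sigma\to\infty}\Lambda(H_0)=\frac2\pi. \tag{11}$$

Part (i) below is the familiar mean-field decay rate [4], included for completeness.

**Proposition 1.** *(i) For a silent delay, $\lambda^\pm_{\rm asym}=-\log\Lambda(H_\epsilon)$.*

*(ii) For bounded signals, $\lambda^-_{\rm asym}\ge-\log\Lambda(H_0)-o(1)$ as $\nu/\sigma\to0$, uniformly in $\sigma\ge\sigma_1>1$.*

*Proof.* For two trials with independent noises, let $q(t)=\mathbb Ex(t)x'(t)$, and let $r(t)$ be the correlation of $h(t)$ and $h'(t)$.

(i) By oddness, $\Delta=\mathbb E_cQ(c,c)$. Take the same context in both trials, so that $q(t)>0$ for $t\ge1$ and almost every $c$. For $t\ge t_0$ we have $r(t)=\sigma^2q(t)/H(t)$, and Mehler's formula gives

$$r(t+1)\le\frac{\sigma^2}{\sigma^2+\epsilon^2}\,r(t),\qquad 0\le q(t+1)-\Lambda(H(t))q(t)\le r(t)^3 .$$

Thus $q(t+1)/q(t)\to\Lambda(H_\epsilon)$, uniformly in $c$.

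(ii) Compare the variances with those of the recursion without input. From some time $t_1\ge t_0$ that does not depend on the contexts, both $H(t)$ and $H'(t)$ lie in $[H_0,\sigma^2+\nu^2]$. Since the noises are independent, $|r(t_1)|\le1-\epsilon^2/(\sigma^2+\nu^2)$.

Put $p=\nu^2/H_0=\nu^2/(\sigma^2F(H_0))$. This bounds the share of the signal in each variance. Since $F(H_0)$ is bounded below for $\sigma\ge\sigma_1$, Lemma 1 applies with a uniform $\omega$ and gives

$$|r(t+1)|\le p+(1-p)\varphi(|r(t)|).$$

The increasing map on the right differs from the identity by $(1-r)[p-(1-p)\omega r(1+r)]$. Assume $r_*:=3p/\omega<1$. The difference is then negative on $[r_*,1)$, so $|r(t)|\le r_*$ after a time independent of the contexts.

We now compare the pairs $(c,c)$ and $(c,c')$. Along the segment joining their covariance matrices, the correlation stays in $[-r_*,r_*]$. The derivative of $\mathbb ES(h)S(h')$ in $H'$ is bounded, and its derivative in $q$ is

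$$\sigma^2\,\mathbb ES'(h)S'(h')\le(1-r_*^2)^{-1/2}\Lambda(H_0).$$

For this inequality, condition on $h$. Since $S'$ is even and unimodal, centering the conditional law of $h'$ can only increase the expectation. The centered density is at most $(1-r_*^2)^{-1/2}$ times the density of $h'$.

Moreover, $hS(h)$ increases with $|h|$ and $S'(h)$ decreases with $|h|$. Hence

$$\sigma^2\,\frac{dF}{dH}=\frac{\sigma^2}{H}\,\mathbb E[hS(h)S'(h)]\le\Lambda(H),$$

so $|H(t)-H'(t)|=O(\Lambda(H_0)^t)$. The mean value theorem now gives $\lambda^-_{\rm asym}\ge-\log\Lambda(H_0)+\frac12\log(1-r_*^2)$. ∎

### 3.3. Symmetric connectivity: memory and distance travelled

Fix an input with $\nu_t\le B$ for all $t$. With $x(-1)=0$, define

$$d(t)=\|x(t)-x(t-2)\|+\nu_t/g\qquad(t\ge1).$$

We compare states two steps apart because parallel updates can produce oscillations of period two.

**Proposition 2.** *If $\sigma\ge\sigma_1>1$, there is $K=K(\sigma_1,B)$ such that, for all $T$,*

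$$\mu(T)\ge\exp\Big\{-K\Big(1+\sum_{t=1}^Td(t)\Big)\Big\}.$$

*Proof.* Set $d(t)=1+B$ for $t\le0$, and define

$$L(s,t)=\sum_{r=s}^td(r),\qquad N(t)=\mathbb E\big|x(t)-\mathbb E[x(t)\mid\zeta(t-1)]\big| .$$

Thus $N(t)$ measures how far the neuron is from being a function of its current Gaussian field. All constants below depend only on $\sigma_1$ and $B$.

*Step 1: two consequences of (10).* We have $\|\zeta(0)\|\le B$, and $\|\zeta(s)\|\le(1+2B)g$ since $g\ge1/2$. So (10) gives $\mathbb E|x(t)|\le(2+4B)\sum_sP(t,s)$. Also $\mathbb ES'(h(t-1))\le2P(t,t-1)$. Since $\inf(|S|+S')>0$, there is $c_0\in(0,1]$ such that

$$\sum_sP(t,s)\ge c_0\qquad(t\ge1). \tag{12}$$

If $s\ge1$ and $t-s$ is odd, then $\|\zeta(s)-\zeta(t-1)\|\le gL(s,t)$. For $s=0$ we use $\|\zeta(0)\|\le L(0,t)$. The conditional form of (10) therefore gives

$$N(t)\le2\sum_sP(t,s)L(s,t). \tag{13}$$

*Step 2: low activity forces a large response.* Put $J=2/c_0$. We claim that there are $a\in(0,1)$ and an even $\ell\ge2$ such that

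$$\|x(t)\|\le a\ \text{ and }\ L(t-\ell,t)\le a\quad\Longrightarrow\quad\sum_sP(t,s)\ge J. \tag{14}$$

The hypothesis forces $t>\ell$. Suppose first that $g\ge2J$. For small $a$, the bound $\|S(h(t-1))\|\le a$ gives $\mathbb ES'(h(t-1))\ge1/2$, so $P(t,t-1)\ge J$.

Now let $g<2J$. Since $\sigma_1>1$, we can choose $\ell$ with

$$\sum_{2k<\ell}\mathrm{Cat}_k\,(\sigma_1/2)^{2k+1}>J.$$

In the window $[t-\ell,t]$ we have $\nu_r\le ga$. For $r$ of the parity of $t$, we have $\|x(r)\|\le2a$, and (3) gives $\|x(r+1)\|\le\|h(r)\|\le5ga$. At the remaining times, (3) then gives $\|h(r)\|\le(10g^2+g)a$. Hence $H(r)=O(a^2)$ throughout the window, and Lemma 2 proves (14) for small $a$.

*Step 3: a slow active state cannot depend only on the current field.* We claim that, for small enough $\theta\in(0,a)$, there are no times $1\le s<t$ with $t-s$ odd and

$$\|x(s)\|,\ \|x(t)\|\ge a,\qquad N(s),\ N(t),\ L(s-1,t)\le\theta. \tag{15}$$

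Suppose that (15) holds. Run a second copy $x'$ with the same $\mathbf W$ and the same input, but with input weights and noise that have correlation $\varrho\in[0,1]$ with the original ones. Let $p(j)$ be the correlation of $x(j)$ and $x'(j)$.

By induction in (2), $p(j)$ is continuous in $\varrho$. At $\varrho=1$ the copies coincide. At $\varrho=0$ they are independent, because each $x(j)$ is centered and so the cross-covariances vanish one after another. We can therefore choose $\varrho$ so that $p(t)=1/2$.

By (15), $\|x(t-1)-x(s)\|\le\theta$ and $\nu_{t-1}\le g\theta$. So the correlation of $\zeta(t-1)$ and $\zeta'(t-1)$ is $p(s)+O(\theta)$. In the same way, $\|x(s-1)-x(t)\|\le\theta$ shows that the correlation of $\zeta(s-1)$ and $\zeta'(s-1)$ is $p(t)+O(\theta)$.

Replace $x(t)$ by $\mathbb E[x(t)\mid\zeta(t-1)]$, and do the same in the second copy. This changes the overlap and the squared norms by at most $2\theta$. The conditional expectation is an odd function of $\zeta(t-1)$, bounded by $1$, with norm at least $a/2$ for small $\theta$. The same holds at time $s$. Lemma 1 gives

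$$\tfrac12=p(t)\le|p(s)|+O(\theta),\qquad |p(s)|\le\varphi(\tfrac12)+O(\theta)=\tfrac12-\tfrac38\omega+O(\theta).$$

This is impossible for small $\theta$. We fix such a $\theta$.

*Step 4: a renewal argument.* Put $A(s,t)=\sum_{r=s+1}^tL(r-\ell,r)$. This quantity is additive over consecutive intervals. For $s<t$ it dominates both $L(s-1,t)$ and $L(t-\ell,t)$. Set $K_1=2J/(c_0\theta)$. Call a time $t\ge1$ *good* if

$$\sum_sP(t,s)e^{K_1A(s,t)}\ge J,$$

and *bad* otherwise.

At a bad time $t$, we have $\sum_sP(t,s)<J$ and $\sum_sP(t,s)A(s,t)\le c_0\theta/2$. This has three consequences.

- By (13), $N(t)\le\theta$.
- By (12), $L(t-\ell,t)\le\theta$. Then (14) gives $\|x(t)\|>a$.
- By (12) and Markov's inequality, the times $s$ with $A(s,t)\le\theta$ carry $P(t,\cdot)$-mass at least $c_0/2$.

Take such an $s$ with $P(t,s)>0$. Then $t-s$ is odd and $L(s-1,t)\le\theta<1$, so $s\ge2$. If $s$ were bad too, (15) would hold. Hence $s$ is good.

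Let $\tilde\mu(t)=\mu(t)e^{K_1A(0,t)}$, so that $\tilde\mu(0)=1$ and

$$\tilde\mu(t)=\sum_sP(t,s)e^{K_1A(s,t)}\tilde\mu(s).$$

We show by induction that $\tilde\mu\ge1$ at all times and $\tilde\mu\ge J$ at good times. At a good time this follows from the definition. At a bad time, the good predecessors alone give $\tilde\mu(t)\ge(c_0/2)J=1$.

Finally, $A(0,T)\le(\ell+1)\big(\ell(1+B)+L(1,T)\big)$, which proves the proposition. ∎

### 3.4. The energy function

We use the Lyapunov function of Marcus and Westervelt [12]. Let $\Phi(x)=\int_0^xS^{-1}$. For both sigmoids, $0\le\Phi\le1$ and $\Phi''\ge1$ on $(-1,1)$. Define

$$\mathcal E(t)=\mathbb E\big[x(t+1)w(t)-\Phi(x(t+1))-\Phi(x(t))\big]\in[-\sigma-2,\ \sigma].$$

For $t\ge1$, write $\delta(t)=x(t+1)-x(t-1)$. Since $\Phi'(x(t+1))=h(t)$, strong convexity gives

$$D(t):=\delta(t)h(t)-\Phi(x(t+1))+\Phi(x(t-1))\ \ge\ \tfrac12\delta(t)^2 .$$

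By the symmetry relation in (3),

$$\mathcal E(t)-\mathcal E(t-1)=\mathbb ED(t)-\mathbb E\,\delta(t)b(t)\ge\tfrac12\mathbb ED(t)-\nu_t^2 .$$

Summing over time, we obtain for every $s\ge1$

$$\sum_{t=s}^{T-1}\mathbb ED(t)\le4\sigma+4+2\sum_{t=s}^{T-1}\nu_t^2. \tag{16}$$

**Proof of Theorem 1.** On the event $\mathcal A$ we may take $B=2\kappa+\bar\nu$. By (16) with $s=t_0$ and the Cauchy–Schwarz inequality,

$$\sum_{t=1}^Td(t)\le(2+2B)t_0+4\sqrt{\sigma\tau}+4\nu\tau .$$

Insert Proposition 2 into (8). The probability of $\mathcal A$ is exponential in $t_0$. It can be absorbed into the exponent, together with the factor $\kappa_m^2/T$. ∎

### 3.5. Comparison of the forgetting rates

**Proof of Theorem 2(a).** Combine Theorem 1, Proposition 1(ii) and (11). ∎

**Proof of Theorem 2(b).** The asymmetric bound follows from Proposition 1(ii) and (11). For the symmetric network, we show that the state moves slowly at large $\sigma$, even though $\nu$ is fixed.

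Fix $\theta,J>0$. We claim that, for $\sigma$ large enough, uniformly in the context and in $t\ge t_0$,

$$\mathbb ED(t)\le J\ \text{ and }\ \mathbb ED(t+1)\le J\quad\Longrightarrow\quad\|\delta(t)\|\le\theta. \tag{17}$$

Suppose that $\mathbb ED(t)\le J$ and $\|\delta(t)\|>\theta$. Since $|\delta(t)|\le2$, we have $\mathbb P(|\delta(t)|\ge\theta/2)\ge\theta^2/8$. Also $|\delta(t)h(t)|\le D(t)+1$. Markov's inequality then gives

$$\mathbb P\big(|h(t)|\le32(J+1)/\theta^3\big)\ge\theta^2/16 .$$

So $h(t)-\eta(t)$ lies in a fixed bounded interval with probability at least $\theta^2/32$. On that interval, $y\mapsto\operatorname{Var}S(y+\epsilon Z)$ is bounded below. Hence $\iota(t+1)\ge\iota_0$, where $\iota_0>0$ depends only on $\theta$, $J$ and $\epsilon$.

The variables $x(0),\dots,x(t)$ do not involve $\eta(t)$, so $x(t+1)$ is at distance at least $\iota_0$ from their span. By (1) and (2),

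$$h(t+1)=y+g\iota'Z,\qquad \iota'\ge\iota_0,$$

where $Z$ is independent of $(y,x(t))$ and $\|y\|\le\sigma+\nu\le3g$ for large $g$.

Now $hS(h)-\Phi(S(h))=\sup_x(hx-\Phi(x))\ge|h|-1$. Therefore $D(t+1)\ge|h(t+1)|-x(t)h(t+1)-1$. Taking expectations and using Jensen's inequality,

$$\mathbb ED(t+1)+1\ \ge\ \mathbb E|y+g\iota'Z|-\mathbb E|y|\ =\ 2\,\mathbb E(g\iota'Z-|y|)_+\ \ge\ 2g\,\mathbb E(\iota_0Z-3)_+ .$$

The right-hand side exceeds $J+1$ for large $g$, which proves (17).

By (16), the hypothesis of (17) fails on a set of times of upper density at most $4\nu^2/J$, uniformly in the context. Proposition 2 and (8) give

$$\lambda^+_{\rm sym}\le2K\big(\theta+8\nu^2/J+\nu/g\big),$$

with $K$ independent of $\sigma$, $\theta$ and $J$. Let $\sigma\to\infty$, and then $\theta\to0$ and $J\to\infty$. ∎

**Proof of Theorem 2(c).** For $\sigma>1$ this follows from (a), so let $\sigma\le1$.

Two symmetric trajectories driven by the same noise contract by the factor $\sigma+o(1)$ at each step as $n\to\infty$. Hence $\Delta\le2\sigma^{2\tau}$ and $\lambda^-_{\rm sym}\ge2\log(1/\sigma)$.

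For the upper bound, we show that noise saturates the symmetric network less than the asymmetric one. Split $\mathbf x(t)$ into its mean over $\boldsymbol\eta(t-1)$ and a remainder. The matrix $\mathbf W$ multiplies the squared norm of the mean by at most $\sigma^2+o(1)$. The remainder has conditionally independent centered coordinates, and the squared column norms of $\mathbf W$ tend uniformly to $\sigma^2/4$. So, for $t\ge t_0$,

$$H(t)\le\epsilon^2+\sigma^2\big(\|x(t)\|^2-\iota(t)^2\big)+\tfrac14\sigma^2\iota(t)^2 .$$

The map $H\mapsto S(\sqrt H)^2$ is concave, because $S(h)S'(h)/h$ decreases for $h>0$. Together with (9), this gives $H(t)\le\Psi(H(t-1))$, where

$$\Psi(H)=\epsilon^2+\sigma^2S(\sqrt H)^2-\tfrac34\sigma^2\epsilon^2e^{-2\beta H}.$$

The function $\Psi$ is increasing and bounded. Let $\bar H_\epsilon$ be its largest fixed point. For any $H>\bar H_\epsilon$, there is $t_1\ge1$, independent of the context, such that $H(t)\le H$ for $t\ge t_1$.

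For $s\ge t_1$ and $t-s=2k+1$, Lemma 2 gives

$$P(t,s)\ge(\sigma e^{-\beta H})^{t-s}\,\mathrm{Cat}_k\,2^{-2k-1}.$$

The numbers $\mathrm{Cat}_k2^{-2k-1}$ form the first-passage law of the simple random walk. Their renewal sequence at step $j$ is the probability of reaching a new maximum at that step, which is of order $j^{-1/2}$. Hence

$$\mu(T)\ge{\rm const}\cdot\mu(t_1)\,T^{-1/2}(\sigma e^{-\beta H})^{T-t_1}.$$

By (8) and Proposition 1(i), as $\epsilon\to0$,

$$\lambda^+_{\rm sym}\le2\log(1/\sigma)+2\beta\bar H_\epsilon,\qquad \lambda^\pm_{\rm asym}=2\log(1/\sigma)+2\beta H_\epsilon(1+o(1)).$$

Both fixed points tend to $0$. We have $S(\sqrt H)^2=H-\frac23\beta H^2+O(H^3)$ and $F(H)=H-2\beta H^2+O(H^3)$. Substituting in the fixed-point equations gives

$$\bar H_\epsilon\sim\frac{(1-\frac34\sigma^2)\,\epsilon^2}{1-\sigma^2},\qquad H_\epsilon\sim\frac{\epsilon^2}{1-\sigma^2}\qquad(\sigma<1),$$

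$$\bar H_\epsilon^2\sim\frac{3\epsilon^2}{8\beta},\qquad H_\epsilon^2\sim\frac{\epsilon^2}{2\beta}\qquad(\sigma=1).$$

In both cases $\bar H_\epsilon/H_\epsilon$ has a limit smaller than $1$, which completes the proof. ∎

### 3.6. Arbitrary signals

**Proof of Theorem 3.** We fix $T$ and the input, and let $\sigma\to\infty$.

*Asymmetric network.* Take two trials with the same context, and let $r_t$ be the limiting correlation of their states at time $t$. For $t\ge1$, we have $\|x(t+1)\|\to1$ and $r_{t+1}=\vartheta\arcsin r_t$, where $\vartheta=2/\pi$.

Put $\psi(r)=r/(1-r)$. For $0\le r<1$,

$$\vartheta\arcsin r\le\vartheta r+(1-\vartheta)r^3\le\frac{\vartheta r}{1-(1-\vartheta)r}.$$

The first inequality follows from the Taylor series. The second is equivalent to $r-(1-\vartheta)r^2\le\vartheta$, which holds because $\vartheta\ge1/2$. Thus $\psi(r_{t+1})\le\vartheta\psi(r_t)$.

By Mehler's formula, $r_1$ is at most the correlation of $b(0)$ and $b'(0)$. So $\psi(r_1)\le\kappa_m^2|\mathbf u(0)|^2/\epsilon^2$. Since $\Delta\le\mathbb E_cQ(c,c)$ and $\psi$ is convex,

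$$\limsup_{\sigma\to\infty}C_{\rm asym}(\tau)-1\le\psi(\mathbb E_cr_T)\le\mathbb E_c\psi(r_T)\le\vartheta^{T-1}\kappa^2/\epsilon^2 .$$

*Symmetric network.* Put $Y_0=\zeta(0)$ and $Y_t=\zeta(t)/g$ for $t\ge1$. Then $P(t,s)=\mathbb E\,\partial x(t)/\partial Y_s$. We claim that $P$ and the law of $(Y,x)$ converge, and that the limits, marked by bars, satisfy

$$\bar x(1)=S(\bar Y_0),\qquad \bar x(t+1)=\operatorname{sign}\bar h(t),\qquad \bar h(t)=\bar Y_t+\sum_{1\le s<t}\bar P(t,s)\bar x(s)\quad(t\ge1).$$

Here $\bar Y_0\sim\mathcal N(0,\nu_0^2)$ is independent of $(\bar Y_t)_{t\ge1}$. The latter Gaussian family has covariance $\mathbb E\bar x(t)\bar x(s)$. We also claim that this matrix is non-singular and has non-negative entries.

Assume the claims up to time $t$. Given $\bar Y_0,\dots,\bar Y_{t-1}$, the variable $\bar h(t)$ is a non-degenerate Gaussian. It has no atom at $0$, so $x(t+1)$ converges in law, jointly with the earlier variables. Its limit is conditionally non-constant, so the Gram matrix stays non-singular.

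Gaussian integration by parts gives $P(t+1,\cdot)=\operatorname{Cov}(Y)^{-1}\mathbb E[Yx(t+1)]$ with $Y=(Y_0,\dots,Y_t)$, so this row converges.

The $\bar x(s)$ are centered non-decreasing functions of $\bar Y$. By Pitt's theorem [13], non-decreasing functions of a Gaussian vector with non-negative covariances are non-negatively correlated. This completes the induction. The limit depends on the input only through $|\mathbf u(0)|$.

Next we bound the distance travelled. For $t\ge2$, $\bar Y_t$ is standard, and the regression coefficients of the other $\bar Y_s$ on it are non-negative. With the residuals fixed, $\bar h(t)-\bar Y_t$ is therefore non-decreasing in $\bar Y_t$. It follows that $\mathbb P(|\bar h(t)|\le y)\le2y/\sqrt{2\pi}\le y$.

For $t\ge3$, let $f_t=\mathbb P(\bar x(t+1)\ne\bar x(t-1))$. By Fatou's lemma,

$$\liminf_{g\to\infty}\frac{\mathbb ED(t)}g\ge2\,\mathbb E\big[|\bar h(t)|\,\mathbf 1_{\bar x(t+1)\ne\bar x(t-1)}\big]\ge2\int_0^{f_t}(f_t-y)\,dy=f_t^2 .$$

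So (16) gives $\sum_{3\le t<T}f_t^2\le8$. Since $d(t+1)\to2\sqrt{f_t}$, Hölder's inequality gives $\lim\sum_{t=1}^Td(t)\le6+4T^{3/4}$.

Apply Proposition 2 to the input $(\mathbf u(0),0,0,\dots)$, which has the same limit. For $|\mathbf u(0)|\le2$ we obtain $\bar\mu(T)\ge e^{-K'T^{3/4}}$, with $K'$ depending only on $\kappa$ and $\epsilon$.

In (6), the inputs at times $s\ge1$ enter through $R(t,s)=P(t,s)/g$, which tends to $0$. Hence

$$M(T)\longrightarrow\kappa_m\,\mathbf e\cdot\mathbf u(0)\,\bar\mu(T).$$

This limit is odd in $\mathbf u(0)$, and $|M(T)|\le\sqrt T$. Bounded convergence and (7) give

$$\liminf_{\sigma\to\infty}C_{\rm sym}(\tau)-1\ \ge\ \frac{\kappa_m^2}{T}\,\mathbb P\big(\mathbf e\cdot\mathbf u(0)\ge1,\ |\mathbf u(0)|\le2\big)\,e^{-2K'T^{3/4}}\ \ge\ e^{-KT^{3/4}}. \qquad ∎$$

## 4. Discussion

Three questions connect these results to earlier work.

- **Does long memory require a tuned gain?**

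  In asymmetric networks it does [4–6]. By Proposition 1, their weak-noise forgetting rate vanishes only at $\sigma=1$. By Theorem 2(c), the rate of the symmetric network vanishes on the whole half-line $\sigma\ge1$.

- **What was known about slow dynamics under symmetry?**

  Remanence in the parallel dynamics of spin glasses was studied numerically in [10, 14]. Martí, Brunel and Ostojic [7] computed the slowing of autocorrelations in the linear regime, and simulated the non-linear regime. Berlemont and Mongillo [8] described a glassy phase with non-exponential relaxation.

  On the rigorous side, aging is established for the solvable spherical model [15]. Huang and Sellke [16] proved that Langevin dynamics of spherical spin glasses without external field does not find stable local optima in dimension-free time. These results do not bound the memory of an input in the sigmoidal network.

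- **Which tools were already available?**

  The mean-field limit [9, 10] and the energy function [12] are known. The choice of an intermediate overlap between correlated copies, in Step 3, comes from overlap-gap arguments [16, 17]. The use of the convex overlap map follows [3, 18]. The new ingredient is Proposition 2, which combines these ideas with the positivity of the response to bound memory from below.

Our conclusions, and their limits, are as follows.

1. The advantage of symmetry observed in [1] is proved at large $\sigma$, for every signal and delay, when the context has a fixed and sufficiently large length.

2. For a silent delay and weak noise, the ordering of the linear theory is reversed at long delays for every $\sigma>0$. Below $\sigma=1$ the gain comes from weaker saturation and is of order $\epsilon^2$ in the rate. Above $\sigma=1$, the symmetric forgetting time $1/\lambda^+_{\rm sym}$ is at least of order $1/\epsilon$, while the asymmetric one stays bounded.

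3. The retained context is visible to an explicit linear readout that depends only on $\mathbf W$, $\mathbf V$, the direction $\mathbf e$ and the time $T$.

4. The bounds concern the excess $C-1$, which may be small in both networks. Our constants are not explicit, so we do not certify the particular parameter values simulated in [1].

5. We have not treated an infinitely long context, partial symmetry, or forgetting rates at fixed $\sigma$ for a signal with no free direction. We also do not know whether $\lambda^+_{\rm sym}$ is exactly zero for $\sigma>1$ and small positive noise.
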